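\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ler}[1]{\left( #1 \right)}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\inner}[2]{\left\langle #1,#2 \right\rangle}
\newcommand{\proj}[1]{| #1 \rangle\langle #1 |}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Quantum Wasserstein metrics from fixed cost operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

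\begin{document}

\begin{abstract}
We show that minimizing a fixed cost over all quantum couplings yields a genuine metric on the state space in every finite dimension. For the antisymmetric (SWAP) cost, the square root of the optimal cost was conjectured to be a metric. This was recently disproved, and no other cost repairs it. We prove that the cube root is a metric, for the SWAP cost and for all admissible costs near it. More generally, if the optimal cost is a semidistance, then its $p$-th root is a metric for $p\geq \log_2\kappa+6$, where $\kappa$ is the condition number of the cost. On the qutrit, $p>\log_2\kappa$ is necessary. Consequently, the quantum $p$-Wasserstein distance built on a ground distance is a metric for large $p$ if the largest ground distance is less than twice the smallest one, and on the qutrit this condition is also necessary. The main tool is a dimension-free Lipschitz estimate with respect to the Bures distance, which is sharp for the SWAP cost.
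\end{abstract}

\maketitle

\section{Introduction}

Wasserstein distances lift a distance between points to a distance between probability measures, and they have become a standard tool in analysis, geometry, and probability \cite{Villani}. For a complete separable metric space $(X,r)$ and $p\geq1$, the definition
\[
d_p(\mu,\nu):=\ler{\inf_{\pi}\int_{X\times X} r^p(x,y)\,\mathrm{d}\pi(x,y)}^{1/p}
\]
has three ingredients: the set of all couplings $\pi$ of $\mu$ and $\nu$, a cost which is fixed in advance, and a root. The triangle inequality holds because two couplings can be glued along a common marginal.

Quantum couplings cannot be glued in general, and the non-commutative transport theories deal with this in different ways. Biane and Voiculescu use free probability \cite{BV}, Carlen and Maas a dynamical formulation \cite{CM}, and De Palma, Marvian, Trevisan, and Lloyd a norm dual to a Lipschitz constant \cite{DMTL}. Golse, Mouhot, and Paul \cite{GMP} and De Palma and Trevisan \cite{DPT} keep the couplings, but their states may have positive self-distance. Subtracting the self-distances in the second theory gives a divergence whose triangle inequality was proved by Wirth \cite{Wirth}. See \cite{Beatty} for a survey. We follow the most literal approach, in which a fixed operator $C$ on $\C^n\otimes\C^n$ is minimized over all bipartite states with given marginals. The minimum is denoted by $T_C$. The basic question is this: \emph{is there a cost operator for which a root of $T_C$ is a metric on all states?}

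The natural candidate is the projection $P$ onto the antisymmetric subspace, known as the SWAP cost \cite{Chak,ZYYY}. Friedland, Eckstein, Cole, and \.Zyczkowski proved that $\sqrt{T_P}$ is a metric for $n=2$, and conjectured that this remains true in every dimension, and also for costs near $P$ \cite{FECZ,CEFZ}. Miller disproved both conjectures \cite{Mil1}. Gao, Ji, and Yu then showed that for $n\geq3$ neither $T_C$ nor $\sqrt{T_C}$ is a metric for any $C$, and that M\"uller-Hermes' stabilization \cite{MH} of the SWAP cost does not help \cite{GJY}. They concluded that fixed costs do not lead to metrics, and left the search for a replacement open. The known positive results for $n\geq 3$ restrict either the states, to pure ones \cite{MB}, or the couplings, to separable ones \cite{Mil2}. It is also known that $\sqrt{T_P}$ is comparable to the Bures distance \cite{ZYYY,FECZ}. By general theory \cite{MS}, such a comparison only says that powers of $T_P$ are \emph{equivalent} to metrics. It does not give the triangle inequality.

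One step of our argument resembles the method by which Geh\'er, Pitrik, Titkos, and Virosztek determined quantum Wasserstein isometries of the qubit \cite{GPTV}. A pure state admits only the trivial coupling, whose cost is explicit, and they pin down an unknown map by testing it against pure states. We apply a similar test to the unknown optimal Kantorovich potentials. It shows that the potentials can be normalized so that they are non-negatively correlated in the optimal coupling. This bounds the gradient of $T_C$, and the gradient bound takes the place of gluing.

In this paper we answer the above question affirmatively. Theorem \ref{thm:lip} is a dimension-free Lipschitz estimate for $\sqrt{T_C}$. In Theorem \ref{thm:cube} we deduce that both conjectures of \cite{FECZ} become true when the square root is replaced by the cube root. Theorem \ref{thm:general} shows that \emph{every} cost for which $T_C$ is a semidistance gives a metric, with an exponent which is optimal up to an additive constant. In Theorem \ref{thm:ground} we turn to the $p$-Wasserstein distances of \cite{FECZ} built on a ground distance, and we determine exactly which ground distances give a metric on the qutrit. We do not find the smallest exponent that works for the SWAP cost; Section \ref{s:examples} shows that it lies in $(2.1,3]$ for $n\geq3$. As far as we know, these are the first metrics on all states in dimension $n\geq3$ that come from a fixed cost and unrestricted couplings.

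\section{Basic notions, notation}

We write $\cH=\C^n$ with $n\geq2$, and $\cS(\cH)$ for the set of positive semidefinite operators of trace one. A state is \emph{faithful} if it is invertible. The flip operator on $\cH\otimes\cH$ is $F(\phi\otimes\psi)=\psi\otimes\phi$, and $P:=\frac12(I-F)$. We put $\phi\wedge\psi:=(\phi\otimes\psi-\psi\otimes\phi)/\sqrt2$. The set of couplings of $\rho,\omega\in\cS(\cH)$ and the optimal cost for a self-adjoint $C$ are
\[
\cC(\rho,\omega):=\{\Pi\in\cS(\cH\otimes\cH)\,|\,\tr_2\Pi=\rho,\ \tr_1\Pi=\omega\},
\]
\[
T_C(\rho,\omega):=\min_{\Pi\in\cC(\rho,\omega)}\tr(C\Pi).
\]
In contrast with \cite{DPT,GPTV}, no marginal is transposed. The function $T_C$ is jointly convex.

\begin{definition}[Admissible cost]
A self-adjoint operator $C$ is \emph{admissible} if $mP\leq C\leq MP$ for some $0<m\leq M$. We always take $m$ and $M$ to be the best such constants, and we call $\kappa:=M/m$ the \emph{condition number} of $C$.
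\end{definition}

By \cite[Theorem 6.3]{CEFZ}, $C$ is admissible if and only if $T_C$ is a semidistance, that is, non-negative, symmetric, and zero exactly on the diagonal. So no other cost can give a metric, and for admissible costs only the triangle inequality is in question.

We use semidefinite programming duality in the following form (see \cite{CEFZ}). A pair $(A,B)$ of self-adjoint operators on $\cH$ is \emph{feasible} for $C$ if $A\otimes I+I\otimes B\leq C$. Every feasible pair satisfies
\be\label{eq:weak}
\tr(A\rho)+\tr(B\omega)\leq T_C(\rho,\omega)\qquad\ler{\rho,\omega\in\cS(\cH)}.
\ee
If $\rho$ and $\omega$ are faithful, then $\rho\otimes\omega$ is a positive definite coupling, and hence some feasible pair attains equality. Such a pair is called \emph{optimal}. For an optimal pair and an optimal coupling $\Pi$, the positive operators $C-A\otimes I-I\otimes B$ and $\Pi$ are orthogonal, so
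\be\label{eq:slack}
(A\otimes I+I\otimes B)\Pi=C\Pi .
\ee

The \emph{Bures distance} is given by $\beta(\rho,\omega)^2:=2-2\norm{\sqrt\rho\sqrt\omega}_1$. By a theorem of Fuchs and Caves \cite{FC},
\be\label{eq:FC}
\beta(\rho,\omega)^2=\sup\sum_{i=1}^n\ler{\sqrt{\inner{e_i}{\rho e_i}}-\sqrt{\inner{e_i}{\omega e_i}}}^2,
\ee
where the supremum is over all orthonormal bases. The first inequality of the next lemma is known \cite{ZYYY,FECZ}.

\begin{lemma}\label{lem:bures}
For all states $\rho$ and $\omega$ we have
\[
\beta(\rho,\omega)^2\leq4\,T_P(\rho,\omega)\qquad\text{and}\qquad
\beta\ler{\rho,\tfrac{\rho+\omega}{2}}^2\leq(4-2\sqrt2)\,T_P(\rho,\omega).
\]
\end{lemma}

\begin{proof}
Fix $\Pi\in\cC(\rho,\omega)$ and an orthonormal basis, and let $\pi_{ij}:=\inner{e_i\otimes e_j}{\Pi\, e_i\otimes e_j}$. By the Cauchy--Schwarz inequality,
\be\label{eq:classical}
2\tr(P\Pi)=2\sum_{i<j}\inner{e_i\wedge e_j}{\Pi\, e_i\wedge e_j}\geq\sum_{i<j}\ler{\sqrt{\pi_{ij}}-\sqrt{\pi_{ji}}}^2 .
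\ee
The $i$-th diagonal entries of $\rho$ and $\omega$ are $\sum_j\pi_{ij}$ and $\sum_j\pi_{ji}$. By the triangle inequality in $\ell^2$, the sum in \eqref{eq:FC} is at most $\sum_{i,j}(\sqrt{\pi_{ij}}-\sqrt{\pi_{ji}})^2$. This proves the first claim.

In the same way, the sum in \eqref{eq:FC} for $\rho$ and $\frac{\rho+\omega}{2}$ is at most
\[
\sum_{i,j}\ler{\sqrt{\pi_{ij}}-\sqrt{(\pi_{ij}+\pi_{ji})/2}}^2 .
\]
Put $a=\sqrt{\pi_{ij}}$, $b=\sqrt{\pi_{ji}}$, and $r=\sqrt{2(a^2+b^2)}$. If $r>0$, then the terms $(i,j)$ and $(j,i)$ add up to
\[
r(r-a-b)=\frac{r}{r+a+b}\,(a-b)^2\leq(2-\sqrt2)(a-b)^2,
\]
because $a+b\geq r/\sqrt2$. Now \eqref{eq:classical} gives the second claim.
\end{proof}

To prove that a root of $T_C$ is a metric, we will verify the following condition.

\begin{lemma}\label{lem:criterion}
Let $C$ be admissible and let $q\geq2$ be an integer. Assume that
\be\label{eq:criterion}
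\frac{T_C(\rho,\tau)}{T_C(\rho,\omega)}\leq 1+x^2+(2^q-2)x,\qquad\text{where}\quad x:=\sqrt{\frac{T_C(\omega,\tau)}{T_C(\rho,\omega)}},
\ee
for all states with $\rho\neq\omega$ and $x\leq1$. Then $T_C^{1/p}$ is a metric for every real $p\geq q$.
\end{lemma}

\begin{proof}
Let $a=T_C(\rho,\omega)^{1/q}$ and $b=T_C(\omega,\tau)^{1/q}$. By symmetry we may assume that $b\leq a$, and the case $a=0$ is trivial. Pairing the terms $k$ and $q-k$ of the binomial expansion and using the inequality of arithmetic and geometric means, we get
\[
(a+b)^q\geq a^q+b^q+(2^q-2)(ab)^{q/2}\geq T_C(\rho,\tau).
\]
So $T_C^{1/q}$ is a metric, and so is its power with exponent $q/p\leq1$.
\end{proof}

\section{Testing against pure states: a Lipschitz-type result}

The trivial coupling of two pure states has the cost
\be\label{eq:trivial}
\inner{\phi\otimes\psi}{(I-F)\,\phi\otimes\psi}=1-\abs{\inner{\phi}{\psi}}^2\qquad\ler{\norm\phi=\norm\psi=1}
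\ee
with respect to $I-F=2P$. Replacing $(A,B)$ by $(A+cI,B-cI)$ with $c\in\R$ affects neither feasibility nor optimality. We first use \eqref{eq:trivial} to single out a good value of $c$. The separation argument below is the usual proof of Finsler's lemma, see \cite{PT}. Inequalities for potentials on pure states are also the basis of Miller's treatment of separable couplings \cite{Mil2}.

\begin{lemma}\label{lem:center}
Let $(A,B)$ be feasible for $I-F$. After replacing it by $(A+cI,B-cI)$ for a suitable $c\in\R$, we have
\be\label{eq:centered}
\begin{bmatrix}I-A&-I\\-I&I-B\end{bmatrix}\geq0
\ee
on $\cH\oplus\cH$. Moreover, \eqref{eq:centered} implies that
\be\label{eq:product}
(I-A)\otimes(I-B)\geq F .
\ee
\end{lemma}

\begin{proof}
Consider the following Hermitian forms on $\cH\oplus\cH$:
\[
J(\phi,\psi):=\norm\phi^2-\norm\psi^2,\qquad Q(\phi,\psi):=\norm{\phi-\psi}^2-\inner{\phi}{A\phi}-\inner{\psi}{B\psi}.
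\]
For unit vectors, feasibility and \eqref{eq:trivial} give
\[
\inner{\phi}{A\phi}+\inner{\psi}{B\psi}\leq1-\abs{\inner\phi\psi}^2\leq2-2\abs{\inner\phi\psi}\leq\norm{\phi-\psi}^2 .
\]
By homogeneity, $Q\geq0$ wherever $J=0$. The image of the unit sphere of $\cH\oplus\cH$ under $(J,Q)$ is convex by the Toeplitz--Hausdorff theorem, and we have just seen that it misses the half-line $\{0\}\times(-\infty,0)$. Separating these two convex sets, we find $(\alpha,\gamma)\neq(0,0)$ with $\gamma\geq0$ and $\alpha J+\gamma Q\geq0$. As $J$ takes both signs, $\gamma>0$. Thus $Q-cJ\geq0$ for $c=-\alpha/\gamma$, and this is \eqref{eq:centered} for the shifted pair.

Assume \eqref{eq:centered}, and put $X=I-A$ and $Y=I-B$. The off-diagonal blocks are invertible, so $X$ and $Y$ are positive definite, and the Schur complement gives $X\geq Y^{-1}$. The positive operator $G=Y^{-1/2}\otimes Y^{1/2}$ satisfies $FG=G^{-1}F$. Therefore,
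\[
X\otimes Y\geq Y^{-1}\otimes Y=G^2\geq GFG=F .\qedhere
\]
\end{proof}

For the cost $I-F$, \eqref{eq:product} says that $A\otimes B$ has non-negative expectation in an optimal coupling. This is how we bound the two potentials separately.

\begin{lemma}\label{lem:moment}
Let $C$ be admissible with $M=2$, and let $\rho,\omega$ be faithful states. Then there is an optimal pair $(A,B)$ which satisfies \eqref{eq:centered} and
\be\label{eq:moment}
\tr(A^2\rho)+\tr(B^2\omega)\leq\frac{4}{m}\,T_C(\rho,\omega).
\ee
\end{lemma}

\begin{proof}
Since $C\leq I-F$, Lemma \ref{lem:center} applies to any optimal pair, so we may assume \eqref{eq:centered} and \eqref{eq:product}. Let $\Pi$ be an optimal coupling and let $V=A\otimes I+I\otimes B$. By \eqref{eq:slack}, we have $\tr(V\Pi)=\tr(C\Pi)$ and $\tr(V^2\Pi)=\tr(C^2\Pi)$. By \eqref{eq:product},
\[
A\otimes B=(I-A)\otimes(I-B)-I+V\geq V-2P .
\]
Hence
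\[
\tr(A^2\rho)+\tr(B^2\omega)=\tr(V^2\Pi)-2\tr\ler{(A\otimes B)\Pi}\leq\tr\ler{(C^2-2C+4P)\Pi}.
\]
Finally, $C^2\leq2C$ and $P\leq C/m$.
\end{proof}

We now integrate \eqref{eq:moment} along Bures geodesics.

\begin{theorem}\label{thm:lip}
Let $C$ be admissible. Then for all $\rho,\omega,\rho',\omega'\in\cS(\cH)$ we have
\be\label{eq:lip}
\abs{\sqrt{T_C(\rho,\omega)}-\sqrt{T_C(\rho',\omega')}}\leq\frac{M}{\sqrt m}\,\sqrt{\beta(\rho,\rho')^2+\beta(\omega,\omega')^2}.
\ee
\end{theorem}

For $C=P$ the constant is $1$. We will see in Section \ref{s:examples} that it cannot be lowered if $n\geq3$, even when $\rho=\rho'$.

\begin{proof}
Both sides scale in the same way with $C$, so we assume that $M=2$. Suppose for now that all four states are faithful.

We first prove \eqref{eq:lip} with the angles
\[
\theta:=\arccos\big\|\sqrt{\rho}\sqrt{\rho'}\big\|_1\qquad\text{and}\qquad\vartheta:=\arccos\big\|\sqrt{\omega}\sqrt{\omega'}\big\|_1
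\]
in place of $\beta(\rho,\rho')$ and $\beta(\omega,\omega')$. Let $R_0=\sqrt\rho$ and $R_1=\sqrt{\rho'}\,U$, where the unitary $U$ is chosen so that $R_0^*R_1$ is positive definite. These are unit vectors in the Hilbert--Schmidt norm, and $\tr(R_0^*R_1)=\cos\theta$. Let $(R_s)_{s\in[0,1]}$ be the shorter great circle arc between them, run at constant speed $\theta$. Each $R_s$ is a non-negative combination of $R_0$ and $R_1$. So $R_0^*R_s$ is positive definite, and $\rho_s:=R_sR_s^*$ is a faithful state. For self-adjoint $A$,
\be\label{eq:speed}
\abs{\tr(A\dot\rho_s)}=2\abs{\operatorname{Re}\tr(\dot R_s^*AR_s)}\leq2\theta\sqrt{\tr(A^2\rho_s)} .
\ee
Define $\omega_s$ in the same way, and let $f(s):=T_C(\rho_s,\omega_s)$. The convex function $T_C$ is locally Lipschitz on pairs of faithful states, so $f$ is Lipschitz.

Let $s\in(0,1)$ be a point where $f$ is differentiable, and let $(A,B)$ be the pair given by Lemma \ref{lem:moment} for $(\rho_s,\omega_s)$. By \eqref{eq:weak}, we have $f(t)\geq\tr(A\rho_t)+\tr(B\omega_t)$ for all $t$, with equality at $t=s$. Thus $f'(s)=\tr(A\dot\rho_s)+\tr(B\dot\omega_s)$. By \eqref{eq:speed}, the Cauchy--Schwarz inequality, and \eqref{eq:moment},
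\[
\abs{f'(s)}\leq2L\sqrt{f(s)},\qquad\text{where}\quad L:=\frac{2}{\sqrt m}\sqrt{\theta^2+\vartheta^2}.
\]
So $\sqrt{f+\eta}$ is $L$-Lipschitz for every $\eta>0$, and we obtain
\be\label{eq:angle}
\abs{\sqrt{T_C(\rho,\omega)}-\sqrt{T_C(\rho',\omega')}}\leq\frac{2}{\sqrt m}\sqrt{\theta^2+\vartheta^2}.
\ee

Next we replace the angles by Bures distances. Let $\hat\cH=\cH\oplus\C e$. Define $\hat C$ to be $C$ on $\cH\otimes\cH$, and to be $I-F$ on the orthogonal complement of $\cH\otimes\cH$ in $\hat\cH\otimes\hat\cH$. This is an admissible cost with the same $m$ and $M$. For $0<\varepsilon<1$ and a faithful state $\rho$, let $\hat\rho:=\varepsilon\rho\oplus(1-\varepsilon)$. We claim that
\be\label{eq:dilute}
T_{\hat C}(\hat\rho,\hat\omega)=\varepsilon\,T_C(\rho,\omega).
\ee
The couplings $\varepsilon\Pi+(1-\varepsilon)\proj{e\otimes e}$ with $\Pi\in\cC(\rho,\omega)$ show ``$\leq$''. For the converse, take $(A,B)$ from Lemma \ref{lem:moment}. The operator $\hat C-(A\oplus0)\otimes I-I\otimes(B\oplus0)$ is block diagonal with three blocks. It is positive semidefinite on $\cH\otimes\cH$ by feasibility, it vanishes on $e\otimes e$, and on $(\cH\otimes e)\oplus(e\otimes\cH)$ it is the matrix in \eqref{eq:centered}. So $(A\oplus0,B\oplus0)$ is feasible for $\hat C$, and \eqref{eq:weak} gives ``$\geq$''.

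The angle $\theta_\varepsilon$ between $\hat\rho$ and $\hat\rho'$ satisfies $\cos\theta_\varepsilon=1-\frac\varepsilon2\beta(\rho,\rho')^2$. Hence $\theta_\varepsilon/\sqrt\varepsilon\to\beta(\rho,\rho')$ as $\varepsilon\to0$, and the same holds for $\hat\omega$ and $\hat\omega'$. Apply \eqref{eq:angle} on $\hat\cH$, use \eqref{eq:dilute}, divide by $\sqrt\varepsilon$, and let $\varepsilon\to0$. This proves \eqref{eq:lip} for faithful states.

For arbitrary states, let $\rho^{t}=(1-t)\rho+tI/n$, and similarly for the other three. By convexity, $T_C(\rho^t,\omega^t)\leq(1-t)T_C(\rho,\omega)$. On the other hand, as $t\to0$, every limit point of couplings of $\rho^t$ and $\omega^t$ is a coupling of $\rho$ and $\omega$. So $T_C(\rho^t,\omega^t)\to T_C(\rho,\omega)$. As $\beta$ is continuous, \eqref{eq:lip} follows.
\end{proof}

\section{Antisymmetric cost operator: the cube root is a metric}

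We are ready to treat the SWAP cost, together with a neighbourhood of it whose size does not depend on the dimension.

\begin{theorem}\label{thm:cube}
Let $C$ be admissible with $\kappa\leq21/20$. Then $T_C^{1/p}$ is a metric on $\cS(\cH)$ for every $p\geq3$. In particular, $T_P^{1/3}$ is a metric in every finite dimension.
\end{theorem}

\begin{proof}
We verify \eqref{eq:criterion} with $q=3$, that is, with right-hand side $1+x^2+6x$. Recall that $T_P\leq T_C/m$.

Assume first that $x\leq1/2$. By Theorem \ref{thm:lip} and Lemma \ref{lem:bures},
\[
\sqrt{T_C(\rho,\tau)}\leq\sqrt{T_C(\rho,\omega)}+\frac{M}{\sqrt m}\,\beta(\omega,\tau)\leq\sqrt{T_C(\rho,\omega)}+2\kappa\sqrt{T_C(\omega,\tau)} .
\]
Therefore,
\[
\frac{T_C(\rho,\tau)}{T_C(\rho,\omega)}\leq(1+2.1x)^2=1+x^2+(4.2+3.41x)x\leq1+x^2+6x .
\]

Assume now that $1/2\leq x\leq1$. In this range we move both arguments. Let $\rho'=\frac{\rho+\omega}2$, $\tau'=\frac{\omega+\tau}2$, and $\Sigma=T_C(\rho,\omega)+T_C(\omega,\tau)$. Joint convexity and Lemma \ref{lem:bures} give
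\[
T_C(\rho',\tau')\leq\frac\Sigma2\qquad\text{and}\qquad\beta(\rho,\rho')^2+\beta(\tau,\tau')^2\leq\frac{4-2\sqrt2}{m}\,\Sigma .
\]
By Theorem \ref{thm:lip},
\[
T_C(\rho,\tau)\le\ler{\frac1{\sqrt2}+\kappa\sqrt{4-2\sqrt2}}^2\Sigma\leq(1.8437)^2\,\Sigma\leq\frac{17}5\,\Sigma .
\]
Since $1+x^2\leq\frac52x$ on $[1/2,1]$, we conclude that
\[
\frac{T_C(\rho,\tau)}{T_C(\rho,\omega)}\leq1+x^2+\frac{12}5(1+x^2)\leq1+x^2+6x .
\]
Lemma \ref{lem:criterion} completes the proof.
\end{proof}

M\"uller-Hermes showed that $T_P$ may increase under a quantum channel, while the stabilized cost
\[
T_{st}(\rho,\omega):=\inf_\gamma T_P(\rho\otimes\gamma,\omega\otimes\gamma)
\]
never does \cite{MH}. Here $\gamma$ runs over all states of all finite-dimensional systems. The square root of $T_{st}$ is not a metric \cite{GJY}. As Theorem \ref{thm:cube} is dimension-free, the cube root gives a metric which is monotone under channels.

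\begin{corollary}
The function $T_{st}^{1/3}$ is a metric on $\cS(\cH)$.
\end{corollary}

\begin{proof}
Every state $\gamma$ has a coupling $\Gamma$ with itself which is supported on the symmetric subspace, and $\Pi\otimes\Gamma$ has the same SWAP cost as $\Pi$. So tensoring both arguments with a common state does not increase $T_P$. Let $\gamma_1$ and $\gamma_2$ be nearly optimal for $(\rho,\omega)$ and $(\omega,\tau)$, respectively. The triangle inequality follows from Theorem \ref{thm:cube} applied to $\rho\otimes\gamma$, $\omega\otimes\gamma$, and $\tau\otimes\gamma$ with $\gamma=\gamma_1\otimes\gamma_2$. Finally, $T_{st}\geq\beta^2/4$ by Lemma \ref{lem:bures}, because a common tensor factor does not change $\beta$.
\end{proof}

\section{General cost operators and ground distances}

We turn to costs which are far from a multiple of $P$. Given an orthonormal basis and a symmetric matrix $E$ with positive off-diagonal entries, let
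\[
C_E:=\sum_{i<j}E_{ij}\proj{e_i\wedge e_j}.
\]
We start with an obstruction. It compares any two weights that share an index.

\begin{lemma}\label{lem:obstruction}
Let $n\geq3$ and $p>0$. If $T_{C_E}^{1/p}$ satisfies the triangle inequality, then $E_{ik}<2^pE_{ij}$ for all distinct $i,j,k$.
\end{lemma}

\begin{proof}
We may assume that $(i,j,k)=(1,2,3)$. Write $C=C_E$, let $\phi_\pm=(e_3\pm e_1)/\sqrt2$, and consider the unit vectors
\[
\Psi_\pm=\tfrac1{\sqrt3}\ler{\pm e_1\otimes e_2+e_2\otimes e_3+e_3\otimes e_2}=\sqrt{\tfrac23}\,\phi_\pm\otimes e_2+\sqrt{\tfrac13}\,e_2\otimes e_3 .
\]
The marginals of $\proj{\Psi_\pm}$ are
\[
\rho_\pm=\tfrac23\proj{\phi_\pm}+\tfrac13\proj{e_2}\qquad\text{and}\qquad\omega=\tfrac23\proj{e_2}+\tfrac13\proj{e_3}.
\]
As $P\Psi_\pm=\pm\, e_1\wedge e_2/\sqrt6$, we have $T_C(\rho_\pm,\omega)\leq E_{12}/6$.

Let $\Pi\in\cC(\rho_+,\rho_-)$. Since $\rho_+\phi_-=0$, we have $\Pi(\phi_-\otimes\phi_+)=0$. The marginal conditions also give
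\[
\inner{\phi_+\otimes\phi_-}{\Pi\,\phi_+\otimes\phi_-}\geq\tfrac23+\tfrac23-1=\tfrac13 .
\]
Now $\phi_+\wedge\phi_-=e_1\wedge e_3$, so $y:=\inner{e_1\wedge e_3}{\Pi\,e_1\wedge e_3}\geq1/6$. Moreover, $\beta(\rho_+,\rho_-)^2=4/3$, so $\tr(P\Pi)\geq1/3$ by Lemma \ref{lem:bures}. Hence
\[
\tr(C\Pi)\geq E_{13}\,y+m\ler{\tr(P\Pi)-y}\geq(E_{13}-m)y+\frac m3\geq\frac{E_{13}+m}6 .
\]
The triangle inequality for $\rho_+,\omega,\rho_-$ now gives $E_{13}+m\leq2^pE_{12}$.
\end{proof}

For large $\kappa$, a direct application of Theorem \ref{thm:lip} would give an exponent of about $2\log_2\kappa$. We halve it by applying the theorem to a better conditioned cost.

\begin{theorem}\label{thm:general}
Let $C$ be any admissible cost. Then $T_C^{1/p}$ is a metric on $\cS(\cH)$ whenever $p\geq\log_2\kappa+6$. Conversely, if $n=3$ and $T_C^{1/p}$ is a metric, then $p>\log_2\kappa$.
\end{theorem}

\begin{proof}
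We may assume that $m=1$ and $M=\kappa$. For $\mu\geq1$, let $C_\mu:=C+(\mu-1)P$. Then
\[
C\leq C_\mu\leq\mu C\qquad\text{and}\qquad\mu P\leq C_\mu\leq(\kappa+\mu-1)P .
\]
Let $\rho,\omega,\tau$ and $x\leq1$ be as in Lemma \ref{lem:criterion}. Theorem \ref{thm:lip} for $C_\mu$ and Lemma \ref{lem:bures} give
\[
\sqrt{T_C(\rho,\tau)}\leq\sqrt{T_{C_\mu}(\rho,\tau)}\leq\sqrt{\mu\,T_C(\rho,\omega)}+\frac{\kappa+\mu-1}{\sqrt\mu}\cdot2\sqrt{T_C(\omega,\tau)} .
\]
With $a=1+2x$ and $b=2(\kappa-1)x$, this reads
\[
\frac{T_C(\rho,\tau)}{T_C(\rho,\omega)}\leq\mu a^2+2ab+\frac{b^2}\mu .
\]
For $\mu=1+b/a$, the right-hand side is at most $a^2+4ab$. Since $x\leq1$, we have $a^2\leq1+x^2+7x$ and $4ab\leq24(\kappa-1)x$. So \eqref{eq:criterion} holds as soon as $2^q\geq24\kappa$. The integer $q=\lfloor p\rfloor$ satisfies $2^q>32\kappa$, and the first claim follows.

For $n=3$, every admissible cost has the form $C_E$ in a suitable orthonormal basis \cite[Lemma 3.3]{GJY}. Any two of the three pairs $\{i,j\}$ share an index, so Lemma \ref{lem:obstruction} gives $\kappa<2^p$.
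\end{proof}

If $E$ is a distance matrix on $n$ points, then the \emph{quantum $p$-Wasserstein distance} of \cite{FECZ} is
\[
W_{E,p}:=\ler{T_{(C_E)^p}}^{1/p}\qquad(p\geq1).
\]
In this definition the cost changes together with the exponent, just as in the classical case. Let
\[
K:=\frac{\max_{i\neq j}E_{ij}}{\min_{i\neq j}E_{ij}}.
\]

\begin{theorem}\label{thm:ground}
If $K<2$, then $W_{E,p}$ is a metric on $\cS(\cH)$ for every $p\geq6/(1-\log_2K)$. On the other hand, if $W_{E,p}$ is a metric for some $p\geq1$, then $E_{ik}<2E_{ij}$ for all distinct $i,j,k$. In particular, for $n=3$ the following are equivalent:
\begin{enumerate}
\item[(i)] $W_{E,p}$ is a metric for some $p\geq1$;
\item[(ii)] $W_{E,p}$ is a metric for all sufficiently large $p$;
\item[(iii)] $K<2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The cost $(C_E)^p$ has the weights $E_{ij}^p$ and the condition number $K^p$. Theorem \ref{thm:general} applies if $p\geq p\log_2K+6$, which is the first claim. The second claim is Lemma \ref{lem:obstruction} for the weights $E_{ij}^p$. For $n=3$ it says that $K<2$.
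\end{proof}

For every $n\geq3$ there is a distance matrix with $K=2$ which violates the necessary condition: take $E_{13}=2$ and all other distances equal to $1$. So the constant $2$ is best possible in each of these dimensions. For $n\geq4$, Theorem \ref{thm:ground} does not decide the matrices with $K\geq2$ that satisfy the necessary condition.

\section{Examples on the antisymmetric case}\label{s:examples}

We close with a family of commuting qutrit states which shows that Theorem \ref{thm:lip} is sharp for $C=P$, and which bounds the exponent in Theorem \ref{thm:cube} from below. It is of the same kind as the counterexamples in \cite{Mil1,GJY}. Adding zero diagonal entries gives the same examples for every $n\geq3$. For probability vectors $v$ and $w$ we have
\be\label{eq:diag}
2\,T_P(\diag v,\diag w)=\min_\pi\sum_{i<j}\ler{\sqrt{\pi_{ij}}-\sqrt{\pi_{ji}}}^2,
\ee
where $\pi$ runs over the non-negative matrices with row sums $v$ and column sums $w$ \cite[Proposition 1]{Mil1}.

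Let $0<s<u<1$ and $0<\delta\leq1/3$. Consider the states
\[
\rho=\diag(\delta s^2,\delta,*),\qquad\omega=\diag(\delta,\delta s^2,*),\qquad\tau=\diag(\delta(1+u^2),0,*),
\]
where the last entries make the traces equal to one. We claim that
\begin{align}
2\,T_P(\rho,\omega)&\leq\delta(1-s)^2,\label{eq:ex1}\\
2\,T_P(\omega,\tau)&\leq\delta\Big(s^2+\big(\sqrt{1+u^2-s^2}-1\big)^2\Big),\label{eq:ex2}\\
2\,T_P(\rho,\tau)&\geq\delta\ler{1+(u-s)^2}.\label{eq:ex3}
\end{align}
For \eqref{eq:ex1}, use \eqref{eq:diag} with $\pi_{12}=\delta s^2$ and $\pi_{21}=\delta$. For \eqref{eq:ex2}, take $\pi_{13}=\delta$, $\pi_{21}=\delta s^2$, and $\pi_{31}=\delta(1+u^2-s^2)$. In both cases the remaining mass is placed on $\pi_{33}$. For \eqref{eq:ex3}, note that the second column of $\pi$ vanishes, so the pairs $\{1,2\}$ and $\{2,3\}$ contribute $\pi_{21}+\pi_{23}=\delta$. Furthermore, $\pi_{13}=\delta s^2-\pi_{11}$ and $\pi_{31}\geq\delta u^2-\pi_{11}$. Hence $\sqrt{\pi_{31}}-\sqrt{\pi_{13}}\geq\sqrt\delta\,(u-s)$.

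First let $u=\sqrt{2s}$ with $s$ small. By \eqref{eq:ex1} and \eqref{eq:ex3},
\[
\sqrt{T_P(\rho,\tau)}-\sqrt{T_P(\rho,\omega)}\geq\sqrt{2\delta}\,\big(s+O(s^{3/2})\big),
\]
while $\beta(\omega,\tau)^2=2\delta\ler{s^2+O(s^3)}+O(\delta^2)$. Letting $\delta\to0$ and then $s\to0$, we see that the constant $1$ in Theorem \ref{thm:lip} is optimal.

Now let $s=1/10$ and $u=1/2$. The right-hand sides of \eqref{eq:ex1}, \eqref{eq:ex2}, and \eqref{eq:ex3} are $0.81\delta$, less than $0.023\delta$, and $1.16\delta$, respectively. Since
\[
\ler{\frac{0.81}{1.16}}^{1/2.1}+\ler{\frac{0.023}{1.16}}^{1/2.1}<0.843+0.155<1,
\]
the function $T_P^{1/2.1}$ is not a metric. Let $p_*(n)$ be the smallest $p$ for which $T_P^{1/p}$ is a metric on $\cS(\C^n)$. It is known that $p_*(2)=2$ \cite{FECZ,CEFZ}, and we have proved that
\[
2.1<p_*(n)\leq3\qquad(n\geq3).
\]
The exact value of $p_*(n)$ remains open.

\begin{thebibliography}{99}

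\bibitem{Beatty} E. Beatty, \emph{Wasserstein distances on quantum structures: an overview}, arXiv:2506.09794.

\bibitem{BV} P. Biane and D. Voiculescu, \emph{A free probability analogue of the Wasserstein metric on the trace-state space}, Geom. Funct. Anal. 11 (2001), 1125--1138.

\bibitem{CM} E. A. Carlen and J. Maas, \emph{Gradient flow and entropy inequalities for quantum Markov semigroups with detailed balance}, J. Funct. Anal. 273 (2017), 1810--1869.

\bibitem{Chak} S. Chakrabarti, Y. Huang, T. Li, S. Feizi, and X. Wu, \emph{Quantum Wasserstein generative adversarial networks}, Advances in Neural Information Processing Systems 32 (2019).

\bibitem{CEFZ} S. Cole, M. Eckstein, S. Friedland, and K. \.Zyczkowski, \emph{On quantum optimal transport}, Math. Phys. Anal. Geom. 26 (2023), 14.

\bibitem{DMTL} G. De Palma, M. Marvian, D. Trevisan, and S. Lloyd, \emph{The quantum Wasserstein distance of order 1}, IEEE Trans. Inform. Theory 67 (2021), 6627--6643.

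\bibitem{DPT} G. De Palma and D. Trevisan, \emph{Quantum optimal transport with quantum channels}, Ann. Henri Poincar\'e 22 (2021), 3199--3234.

\bibitem{FECZ} S. Friedland, M. Eckstein, S. Cole, and K. \.Zyczkowski, \emph{Quantum Monge--Kantorovich problem and transport distance between density matrices}, Phys. Rev. Lett. 129 (2022), 110402.

\bibitem{FC} C. A. Fuchs and C. M. Caves, \emph{Mathematical techniques for quantum communication theory}, Open Syst. Inf. Dyn. 3 (1995), 345--356.

\bibitem{GJY} M. Gao, Z. Ji, and T. Yu, \emph{No-go theorems for quantum transport metrics from fixed cost operators}, arXiv:2607.28358.

\bibitem{GPTV} Gy. P. Geh\'er, J. Pitrik, T. Titkos, and D. Virosztek, \emph{Quantum Wasserstein isometries on the qubit state space}, J. Math. Anal. Appl. 522 (2023), 126955.

\bibitem{GMP} F. Golse, C. Mouhot, and T. Paul, \emph{On the mean field and classical limits of quantum mechanics}, Comm. Math. Phys. 343 (2016), 165--205.

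\bibitem{MS} R. A. Mac\'ias and C. Segovia, \emph{Lipschitz functions on spaces of homogeneous type}, Adv. Math. 33 (1979), 257--270.

\bibitem{Mil1} T. Miller, \emph{Comment on `Quantum Monge--Kantorovich problem and transport distance between density matrices'}, arXiv:2607.07764.

\bibitem{Mil2} T. Miller, \emph{Metricity of separable quantum optimal transport with the Hilbert--Schmidt cost}, arXiv:2609.03769.

\bibitem{MB} T. Miller and R. Bistro\'n, \emph{Distances between pure quantum states induced by a distance matrix}, preprint (2025).

\bibitem{MH} A. M\"uller-Hermes, \emph{On the monotonicity of a quantum optimal transport cost}, arXiv:2211.11713.

\bibitem{PT} I. P\'olik and T. Terlaky, \emph{A survey of the S-lemma}, SIAM Rev. 49 (2007), 371--418.

\bibitem{Villani} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\bibitem{Wirth} M. Wirth, \emph{Triangle inequality for a quantum Wasserstein divergence}, arXiv:2511.20450.

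\bibitem{ZYYY} L. Zhou, N. Yu, S. Ying, and M. Ying, \emph{Quantum earth mover's distance, a no-go quantum Kantorovich--Rubinstein theorem, and quantum marginal problem}, J. Math. Phys. 63 (2022), 102201.

\end{thebibliography}

\end{document}
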